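\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\unit}{unit}
\DeclareMathOperator{\Corr}{Corr}

\title{Optimal Rates and Signal-Adaptive Sample Sizes for Noisy Sparse
Phase Retrieval via Thresholded Lanczos Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
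We study the estimation of a $k$-sparse vector $x\in\R^p$ from
$y_j=(a_j'x)^2+\eps_j$, $j=1,\dots,m$, under Gaussian design. We construct a
polynomial-time estimator that attains the minimax rate
$\frac{\sigma}{\|x\|}\sqrt{k\log(ep/k)/m}$ for every noise vector that is
independent of the design and has mean square at most $\sigma^2$. It uses no
knowledge of $k$, $\sigma$ or $\|x\|$. The required sample size is of order
$(1+\sigma^2/\|x\|^4)M(x)$, where $M(x)$ is an explicit function of the sorted
magnitudes of $x$. It never exceeds $k^2\log(1+p/k^2)$, and for decaying signals
it is smaller than the best earlier bound by a power of $k$. Lower bounds against
low-degree polynomials match this requirement profile by profile, apart from the
statistical term $k\log(ep/k)$. They match up to constants when
$k\le p^{1/2-\delta}$, at every Gaussian noise level including zero, and up to
logarithmic factors for all $k$ when the noise is large.
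\end{abstract}

\section{Introduction}

Many imaging devices record the intensity of a linear measurement and lose its
sign or phase. In the real case the data follow the \emph{phase retrieval} model
\begin{equation}\label{eq:model}
y_j=(a_j'x)^2+\eps_j,\qquad j=1,\dots,m,
\end{equation}
with known sensing vectors $a_j\in\R^p$ and noise $\eps=(\eps_1,\dots,\eps_m)'$.
We consider a signal with $k$ nonzero entries and independent
$a_j\sim\mathcal N(0,I_p)$. Two questions arise: how accurately can $x$ be
estimated, and how many observations does an efficient method need in order to
reach that accuracy?

For Gaussian noise of variance $\sigma^2$, Lecu\'e and Mendelson \cite{LM} proved
a minimax lower bound of order $\frac{\sigma}{\|x\|}\sqrt{k\log(ep/k)/m}$. Cai, Li
and Ma \cite{CLM} showed that thresholded Wirtinger flow attains this rate, with
$\log p$ in place of $\log(ep/k)$, under independent sub-exponential noise. Their
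theorem requires
\begin{equation}\label{eq:old}
m\ge C\nu k^2\log(mp),\qquad \nu:=1+\sigma^2/\|x\|^4,
\end{equation}
and one of its tuning parameters depends on $\sigma/\|x\|^2$. Heavier-tailed noise
has since been treated for least squares estimators \cite{HLN}.

Later work showed that local refinement is cheap \cite{Sol,SPARTA}, so that the
factor $k^2$ comes from initialization. It can be lowered when the signal is not
flat. Let $E_r$ be the fraction of $\|x\|^2$ carried by the $r$ largest entries.
In the noiseless model, about $(k/E_1)\log p$ samples suffice \cite{WR,CLY}. The
best bound known to us is that of Xu, Zhang and Wang \cite{XZW}, stated for
noiseless complex measurements:
\begin{equation}\label{eq:gesp}
m\ge C\min_{1\le s\le k}\max\{s^2/E_s^2,\ k/E_s\}\,\log p.
\end{equation}
More is known for sparse principal component analysis, which is closely related to
the initialization problem \cite{LGS}. There, Xu, Wang and Eldar \cite{XWE}
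obtained the bound $\max_r(r/E_r^2)\log p$. Covariance thresholding \cite{DM}
reduces the worst-case logarithm to $\log(2+p/k^2)$, and enumerating $\ell$
coordinates saves a further factor of about $\ell$ \cite{DKWB,Nov}. On the
negative side, a barrier at $k^2$ for essentially flat signals is supported by
average-case reductions \cite{BB,LBP} and by low-degree calculations \cite{AV}.

In this paper we show that the sample size is governed by
\begin{equation}\label{eq:M}
M_\ell(x):=\max_{\ell\le r\le k}\ \min_{r\le s\le k}\
\frac{s}{E_rE_s}\log\Big(1+\frac{pE_r}{sE_s}\Big).
\end{equation}
An adaptive estimator, computable in time $p^{O(\ell)}m$ apart from a linearly
convergent refinement, attains the exact minimax rate once $m\ge C\nu M_\ell(x)$.
The default is $\ell=1$, and $M=M_1$. This one condition improves on
\eqref{eq:old} and \eqref{eq:gesp}, and it contains the analogues of all three
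bounds for principal components. We also prove low-degree lower bounds for
arbitrary profiles. To our knowledge, the optimality of the quantity
$\max_r r/E_r^2$ had not been established for either problem.

We use the following notation. The norm $\|\cdot\|$ is Euclidean,
$\unit(v)=v/\|v\|$, and $\dist(z,x)=\min_\pm\|z\pm x\|$. The matrix $A$ has rows
$a_j'$, and $p\ge2$. The map $\T_\lambda$ is entrywise soft thresholding at level
$\lambda$, and $\mathcal H_s$ keeps the $s$ entries of largest magnitude. We put
$\pen(s)=s\log(ep/s)$, $\pen(0)=0$, $K=\pen(k)$ and $L=\log(ep)\le K$. The letters
$c,C$ denote positive absolute constants that may change between occurrences.

Section \ref{sec:method} describes the estimator, and Section \ref{sec:theory}
states the upper and lower bounds. Examples and open questions are in Sections
\ref{sec:ex} and \ref{sec:disc}. Sections \ref{sec:upper} and \ref{sec:lower}
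contain the proofs, and the appendix lists the standard tools they use.

\section{Methodology}\label{sec:method}

We split the data into five blocks of size $m_0=\lfloor m/5\rfloor$. Every sum over
$j$ below runs over the block in use. The procedure has four absolute tuning
constants $C_{\rm pen},C_{\rm grid},c_{\rm sp},c_{\rm tr}$, which are fixed in the
proofs.

\subsection{Correction and thresholded amplitude flow}

Suppose that a unit vector $u$ correlated with $x$ is available, together with a
scale $\phi\ge0$. One fresh block then reduces the problem to denoising a sparse
vector. For $Z\sim\mathcal N(0,1)$, let $\psi(s)=\sgn(|s|-\operatorname{median}|Z|)$,
$\kappa_1=2\E|Z|$ and $\kappa_2=\E Z^2\psi(Z)>0$. With $s_j=a_j'u$ and
$r_j=y_j-\phi^2s_j^2$, compute
\[
\hat\varrho=\phi^2+\frac{\sum_j r_j\psi(s_j)}{\kappa_2m_0},\qquad
b=\hat\varrho\,u+\frac{\sum_j r_j\sgn(s_j)(I-uu')a_j}{\kappa_1m_0},\qquad
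\tau=\frac{(\sum_jr_j^2)^{1/2}}{\kappa_1m_0}.
\]
Here $\hat\varrho$ estimates $\ip ux^2$, the vector $b$ estimates $\ip ux x$, and
$\tau$ is the noise level of $b$. Following Birg\'e and Massart \cite{BM}, let
\[
\hat b\in\arg\min_v\ \{\|b-v\|^2+C_{\rm pen}\tau^2\pen(\|v\|_0)\},
\]
which is found by sorting. The \emph{correction} is
$\Corr(u,\phi)=\hat b/\sqrt{\hat\varrho}$.

Its error grows with the distance between $\phi u$ and $x$. We therefore apply it
twice, and in between we bring that distance down to the noise level by a variant
of truncated amplitude flow \cite{SPARTA}.

\begin{algo}[Estimator]\label{alg:main}
The inputs are the data and integers $\ell\ge1$, $T\ge0$.
\begin{enumerate}
\item Obtain $\hat u$ from Algorithm \ref{alg:init} on blocks 1 and 2.
\item On block 3, compute $z=\Corr(\hat u,0)$, and put $\phi=\|z\|$.
\item Let $k'\le p$ be the largest integer with $\pen(k')\le c_{\rm sp}m_0$. On
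block 4, start from $z^0=\mathcal H_{k'}(z)$ and repeat $T$ times
\[
z^{t+1}=\mathcal H_{k'}\Big(z^t-\frac1{m_0}\sum_{j:\,y_j\ge c_{\rm tr}^2\phi^2}
\big(a_j'z^t-\sgn(a_j'z^t)\sqrt{y_j}\big)a_j\Big).
\]
Put $\tilde z=z^T$ if $\|z^T-z\|\le\phi/4$, and $\tilde z=z$ otherwise.
\item On block 5, compute and return $\hat x=\Corr(\unit(\tilde z),\|\tilde z\|)$.
\end{enumerate}
If one of these steps is undefined, return $0$.
\end{algo}

\subsection{Initialization}

We first turn a block into a spiked matrix by favouring rows with a large
response. Let $S$ be the smallest number in $\{2^i:i\in\mathbb Z\}$ that is at
least $5(\sum_jy_j^2/m_0)^{1/2}$. Keep the rows $a_j'$ independently, with
probabilities
\begin{equation}\label{eq:select}
\pi_j=\tfrac12+\tfrac14\max\{-1,\min\{1,y_j/S\}\}.
\end{equation}
The kept rows form the \emph{selected matrix} of the block.

Next we run Golub--Kahan--Lanczos bidiagonalization on this matrix, with a
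thresholding step inserted. A \emph{seed} is a vector $\unit(v)$ with
$v\in\mathbb Z^p\setminus\{0\}$, $\|v\|_0\le\ell$ and $\|v\|_1\le2\ell$. For
$\ell=1$ the seeds are the signed coordinate vectors. A \emph{schedule} is a
nonincreasing sequence $\lambda_1,\dots,\lambda_{T_0}$, with
$T_0=\lceil\log_2p\rceil$, in which each $\lambda_t^2$ is a power of two in
$[1,C_{\rm grid}L]$.

\begin{algo}[Thresholded Lanczos initialization]\label{alg:init}
Let $B$ and $\tilde B$ be the selected matrices of blocks 1 and 2.
\begin{enumerate}
\item For each seed $u_1$ and each schedule, compute for $t=1,\dots,T_0$
\[
w_t=\unit\big((I-\Pi_{t-1})Bu_t\big),\quad z_t=(I-P_t)B'w_t,\quad
u_{t+1}=\unit\big((I-P_t)\T_{\lambda_t}(z_t)\big).
\]
Here $P_t$ and $\Pi_t$ project onto the spans of $u_1,\dots,u_t$ and of
$w_1,\dots,w_t$. Stop a run if it has to normalize a zero vector.
\item Let $\mathcal U$ contain all the $u_t$ from all runs, and a leading right
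singular vector of $B$.
\item Return a maximizer $\hat u$ of $\|\tilde Bu\|$ over $\mathcal U$.
\end{enumerate}
\end{algo}

The motivation is as follows. If the current span captures a fraction $Q$ of the
energy, then $z_t$ resembles $\sqrt{mQ/\nu}\,x/\|x\|$ plus white noise. The inner
minimum in \eqref{eq:M} is the sample size at which thresholding this vector at a
suitable level doubles $Q$, when $Q$ is comparable to $E_r$. The outer maximum picks
the hardest doubling. Orthogonalization makes the noise fresh in every round, so
one block serves for all the doublings.

There are at most $(ep/\ell)^\ell\,2^\ell\binom{3\ell}{\ell}\le(16ep/\ell)^\ell$
seeds. Since schedules are monotone, there are $(T_0+1)^{O(\log(eL))}=p^{o(1)}$ of
them. The total cost is $(16ep/\ell)^\ell mp^{1+o(1)}+O(Tmp)$ operations, which is
$mp^{2+o(1)}+O(Tmp)$ for $\ell=1$.

\section{Theory}\label{sec:theory}

\begin{theorem}\label{thm:upper}
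There are absolute tuning constants and absolute constants $C,C_0$ with the
following property. Let $\|x\|_0=k\ge\ell\ge1$. Let $\eps$ be independent of $A$,
with $\|\eps\|^2\le m\sigma^2$. If
\[
m\ge C\Big(1+\frac{\sigma^2}{\|x\|^4}\Big)M_\ell(x),
\]
then, with probability at least $1-C_0/m-(ep)^{-2}$, Algorithm \ref{alg:main}
satisfies
\[
\dist(\hat x,x)\le2^{-T}\|x\|+C_0\frac{\sigma}{\|x\|}\sqrt{\frac{k\log(ep/k)}{m}}.
\]
\end{theorem}

The noise entries may be dependent, heavy-tailed and uncentered. For independent
noise with sub-exponential norm $\sigma$, as in \cite{CLM}, Chebyshev's inequality
gives $\|\eps\|^2\le Cm\sigma^2$ with probability at least $1-1/m$, and the theorem
applies conditionally on $\eps$. Without noise the error decays geometrically in
$T$. With Gaussian noise the second term matches the lower bound of \cite{LM},
restated as Theorem 3.2 of \cite{CLM}, including the logarithm.

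\begin{corollary}\label{cor}
Theorem \ref{thm:upper} holds with $M_\ell(x)$ replaced by either of
\[
\text{\rm(a)}\quad\frac{k^2}{\ell}\log\Big(1+\frac{p\ell}{k^2}\Big)\le p,
\qquad\qquad
\text{\rm(b)}\quad\max_{\ell\le r\le k}\frac r{E_r^2}\log\Big(1+\frac pr\Big).
\]
Moreover, {\rm(b)} is at most a constant times the right side of \eqref{eq:gesp}.
\end{corollary}

\begin{proof}
For (a), take $s=k$ in \eqref{eq:M}, and use that $k/E_r\le k^2/\ell$ and that
$u\log(1+p/u)$ increases in $u$. For (b), take $s=r$. Finally, fix any $s$. If
$r\le s$, then $E_r\ge rE_s/s$, so $r/E_r^2\le s^2/E_s^2$. If $r\ge s$, then
$E_r\ge\max\{E_s,r/k\}$, so $r/E_r^2\le k/E_s$.
\end{proof}

We turn to the necessity of the sample size. Put
$H_\ell(x)=\max\{r/E_r^2:r\ge\ell,\ E_r\le1/2\}$, with $\max\emptyset=0$. Indices
with $E_r>1/2$ contribute at most $4K$ to (b). Taking $r=k$ in \eqref{eq:M} gives a
lower bound, and so
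\begin{equation}\label{eq:sandwich}
K/2\le M_\ell(x)\le\min\{p,\ H_\ell(x)L+4K\}.
\end{equation}
The term $K$ is statistical: for $\sigma\ge\|x\|^2$, order $\nu K$ samples are
needed for the minimax rate to fall below $\|x\|$. The next two theorems concern the
other term.

In both, $\|x\|=1$ and the noise is i.i.d.\ $\mathcal N(0,\sigma^2)$. We fix $r$
with $E_r\le1/2$. The $r$ largest entries of $x$ form the \emph{head}, whose
positions and values are revealed. The other $p-r$ entries form the \emph{tail}.

Let $\P$ be the law of the data when the tail undergoes a uniformly random signed
permutation. Let $\Q$ be obtained from $\P$ by replacing the tail columns of $A$
with independent Gaussian columns. Define
\[
\mathrm{Adv}_D=\sup_f\ \E_\P f\big/(\E_\Q f^2)^{1/2}.
\]
Here $f$ ranges over polynomials of degree at most $D$ in the tail columns, whose
coefficients are arbitrary square-integrable functions of $y$ and the head columns.

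\begin{theorem}\label{thm:test}
Let $\sigma\ge0$ and $k\le p^{1/2-\delta}$ with $\delta>0$. There are absolute
constants $c,C$ such that
\[
m\le c\,\delta\,\nu\,\frac{r\log p}{E_r^2}\quad\text{and}\quad D\le c\,\delta\,r\log p
\qquad\text{imply}\qquad\mathrm{Adv}_D^2\le1+Cp^{-\delta/2}.
\]
\end{theorem}

Estimation is at least as hard as this test. If $\hat x$ is within $1/10$ of the
signal up to sign, let $u$ be its normalized tail. On a fresh sample,
$y_j((a_j'u)^2-1)$ has mean at least $0.98$ under $\P$, mean $0$ under $\Q$, and
variance $O(\nu)$. Thus $O(\nu)$ further samples distinguish the two laws.

Degree $\ell\log p$ is the customary proxy for running time $p^{O(\ell)}$
\cite{KWB}. Take $r$ to attain $H_\ell(x)$. For $k\le p^{1/2-\delta}$,
Theorem \ref{thm:test} then matches the term $\nu H_\ell(x)L$ in the sample size of
Theorem \ref{thm:upper} up to a factor depending only on $\delta$. This holds for
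every profile, every $\sigma$ and every $\ell$.

For larger $k$ the test can be easier than estimation, so we bound the estimation
error directly. Let $X$ have the same head as $x$. Draw each tail entry of $X$
independently and uniformly from the tail entries of $x$, with a random sign. Then
$\E\|X\|^2=1$, and each magnitude occurs in $X$ as often as in $x$ on average.

\begin{theorem}\label{thm:est}
There is an absolute constant $C$ such that the following holds for all $k\le p$
and $D\ge1$. Suppose that the data are generated by $X$, and that
\[
\sigma^2\ge(2D)^C,\qquad m\le(2D)^{-C}\sigma^2\min\{r/E_r^2,\ p\}.
\]
Then $\E\|\tilde x-X\|^2\ge1/3$ for every estimator $\tilde x$ whose entries are
polynomials of degree at most $D$ in $y$, with coefficients depending arbitrarily on
$A$.
\end{theorem}

For polylogarithmic $D$, this matches \eqref{eq:sandwich} up to polylogarithmic
factors at every sparsity level.

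\section{Examples}\label{sec:ex}

We take $\ell=1$ and omit constants and the factor $\nu$.

\begin{enumerate}
\item \emph{Worst case.} Every $k$-sparse signal is covered by $k^2\log(1+p/k^2)$
samples. For $k\asymp\sqrt p$ this removes the logarithm from \eqref{eq:old} and
\eqref{eq:gesp}. For $k\gg\sqrt p$, order $p$ samples give the sparse rate. The
possibility of such a relaxation was raised in \cite{CLM} for thresholded Wirtinger
flow, and it holds for the present estimator.

\item \emph{Power laws.} Let the $i$th largest squared entry be proportional to
$i^{-a}$ for $i\le k$, with $0\le a\le1/2$. Then $E_r\asymp(r/k)^{1-a}$, and
$k^{2-2a}\log p$ samples suffice. The bound \eqref{eq:gesp} is
$k^{2/(1+a)}\log p$. At $a=1/2$ the three conditions \eqref{eq:old},
\eqref{eq:gesp} and Corollary \ref{cor}(b) read
\[
k^2\log(mp),\qquad k^{4/3}\log p,\qquad k\log p.
\]
Theorem \ref{thm:test} with $r=1$ matches the order $k^{2-2a}\log p$ when
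$k\le p^{1/2-\delta}$ and $k$ is large.

\item \emph{One dominant entry.} If $E_1\ge c$, the choice $s=k$ in \eqref{eq:M}
gives $M_1(x)\asymp k\log(ep/k)$.
\end{enumerate}

\section{Discussion}\label{sec:disc}

Growing the captured energy step by step is the idea behind \cite{XWE}, where the
noise is controlled uniformly over sparse supports. Such control cannot give
Corollary \ref{cor}(a), because near $k=\sqrt p$ the useful early iterates are
nearly dense. We use instead the Gaussian conditioning of Bolthausen \cite{Bol},
familiar from approximate message passing; see \cite{LW} for a nonasymptotic
treatment. Orthogonalization removes the memory terms, and Lemma \ref{lem:thr}
absorbs the bias that it creates.

Our optimality claims have limits. Theorems \ref{thm:test} and \ref{thm:est} are
theorems about polynomials, and they are only evidence about general efficient
algorithms. Indeed, lattice methods solve exactly noiseless phase retrieval from
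$p+1$ samples \cite{SZB}, although this is more than the sample sizes covered by
Theorem \ref{thm:test}. We have no matching lower bound when $k\gg\sqrt p$ and the
noise is small, and Theorem \ref{thm:est} leaves logarithmic factors open. Finally,
we treat only real Gaussian designs. The constants have not been optimized, and we
report no numerical experiments.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We condition on $\eps$ and rescale so that $\|x\|=1$. The algorithm commutes with
rescaling except for the rounding of $S$. About that rounding we use only that it is
to a fixed geometric grid of ratio $2$. Write $\xi_j=a_j'x$. In each block,
$\sigma_0^2:=\sum_j\eps_j^2/m_0\le6\sigma^2$.

Call an event \emph{likely} if it fails with probability at most $(ep)^{-10}$,
conditionally on the past where appropriate. We use at most $100L$ likely events,
and a bounded number of events that fail with probability $O(1/m)$. This gives the
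stated probability. By \eqref{eq:sandwich}, $m/(\nu K)$ exceeds any constant we
wish. In particular, an event of probability $1-Ce^{-cm/\nu}$ is likely.

Call an $n\times p$ matrix $B$ \emph{$\theta$-spiked} if $B=\xi x'+G(I-xx')$, where
$G$ has independent standard Gaussian entries, $\xi$ is fixed,
$\|\xi\|^2=n(1+\theta)$, and $0<\theta\le9$. Its \emph{strength} is $N=n\theta^2$.

\begin{lemma}\label{lem:select}
Condition on the $\xi_j$ and on the selection coins of a block. Outside an event of
probability $C/m+Ce^{-cm/\nu}$, the selected matrix is spiked, with strength at least
$cm/\nu$.
\end{lemma}

\begin{proof}
The set $J$ of kept rows depends only on the $\xi_j$ and the coins. These are
independent of $A(I-xx')$, so it suffices to control $n=|J|$ and
$n\theta=\sum_{j\in J}(\xi_j^2-1)$.

Let $\nu_0=1+\sigma_0^2$, and let $\bar\eps$ be the average noise in the block, so
that $|\bar\eps|\le\sigma_0$. The variable $\sum_jy_j^2/m_0$ has mean
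$3+2\bar\eps+\sigma_0^2\in[\nu_0/2,4\nu_0]$ and variance at most $C\nu_0/m_0$. With
probability $1-C/m$ it therefore lies in $[\nu_0/4,8\nu_0]$. Then $S$ is one of at
most five grid values in $[2.5\sqrt{\nu_0},29\sqrt{\nu_0}]$. We treat each of these
as a fixed value and take a union bound.

For fixed $S$ we have $\pi_j=F_j(\xi_j^2)$ with $F_j$ nondecreasing. If $V,V'$ are
independent $\chi_1^2$ variables, then
\[
\E(\xi_j^2-1)\pi_j=\tfrac12\E(V-V')(F_j(V)-F_j(V'))\ge0.
\]
At least $3m_0/4$ indices have $|\eps_j|\le2\sigma_0$. For these, $F_j$ has slope
$1/(4S)$ on $[0,1]$, because $1+2\sigma_0\le S$. The expectation is then at least
$c/S$. Bernstein's inequality gives $n\theta\ge cm_0/\sqrt{\nu_0}$ with probability
$1-2e^{-cm_0/\nu_0}$. Also, $n\ge m_0/5$ and $\sum_j\xi_j^2\le2m_0$ with probability
$1-2e^{-cm_0}$. Hence $\theta\le9$ and $N=(n\theta)^2/n\ge cm/\nu$.
\end{proof}

The next lemma is deterministic.

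\begin{lemma}\label{lem:thr}
Let $z=\pm\sqrt\gamma\,x+\Delta+g$ with $\gamma>0$, and put $E=E_s$ and
$\T=\T_\lambda$. Suppose that
\[
\gamma E\ge64\lambda^2s,\qquad\|\Delta\|\le\sqrt{\gamma E}/4,\qquad
|\ip x{\T(g)}|\le\sqrt\gamma\,E/16.
\]
Then $\T(z)\ne0$, and
\[
\frac{|\ip x{\T(z)}|}{\|\T(z)\|}\ge
\min\Big\{\frac{\sqrt E}{16},\ \frac{\sqrt\gamma\,E}{32\|\T(g)\|}\Big\}.
\]
\end{lemma}

\begin{proof}
We may take the plus sign. Let $v=\T(z)-\T(g)$. Each entry of $v$ is within
$2\lambda$ of the corresponding entry of $\sqrt\gamma x+\Delta$. Restricting to the
$s$ largest entries of $x$ gives
\[
\|v\|\ge\sqrt{\gamma E}-\|\Delta\|-2\lambda\sqrt s\ge\sqrt{\gamma E}/2\ge2\|\Delta\|.
\]
Soft thresholding is nondecreasing and $1$-Lipschitz, so
$\|v\|^2\le\ip{\sqrt\gamma x+\Delta}{v}$. Thus
$\ip xv\ge\|v\|^2/(2\sqrt\gamma)$, and the third assumption gives
$\ip x{\T(z)}\ge\|v\|^2/(4\sqrt\gamma)$. The ratio is therefore at least
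$\|v\|^2/\{4\sqrt\gamma(\|v\|+\|\T(g)\|)\}$. This expression increases in $\|v\|$, and
substituting $\|v\|=\sqrt{\gamma E}/2$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:list}
There are absolute constants $C_{\rm grid}$ and $C_4$ such that the following holds.
If $B$ is spiked with strength $N\ge C_4M_\ell(x)$, then, on an intersection of at most
$20L$ likely events, $\mathcal U$ contains a vector $u$ with $\ip ux^2\ge2^{-11}$.
\end{lemma}

\begin{proof}
We choose large absolute constants $C_1,C_2,C_3,C_4$ in this order. Note that
$n\ge N/81\ge L$.

\paragraph{The case $N\ge C_1p$.}
Here $p\le n$. It is likely that $|\|Bv\|^2-n|$ and $|\ip\xi{Bv}|$ are at most
$C\sqrt{np}$ for all unit $v\perp x$. Then
$\|Bu\|^2\le n+n\theta\ip ux^2+C\sqrt{np}$ for every unit $u$. A leading singular
vector has $\|Bu\|^2\ge n+n\theta$, so it satisfies
$1-\ip ux^2\le C\sqrt{p/N}\le1/2$. From now on we assume $N<C_1p$.

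\paragraph{Choice of the seed.}
Let $h$ be the normalized restriction of $x$ to its $\ell$ largest entries, and round
$\sqrt\ell\,h$ to a nearest integer vector $v$. Then
$\|v-\sqrt\ell h\|\le\sqrt\ell/2$. So $u_1=\unit(v)$ is a seed, and
$\ip{u_1}x^2=E_\ell\ip{u_1}h^2\ge\frac34E_\ell$.

\paragraph{Choice of the thresholds.}
For $s\le k$, put $\Lambda_s=\log\{C_2p/(NE_s^2)\}$, which is at least $1$. Let
$\lambda(s)^2$ be the power of two in $[C_2\Lambda_s,2C_2\Lambda_s)$. This is
nonincreasing in $s$. Since $NE_s^2\ge p^{-2}$, it is at most $C_{\rm grid}L$ for a
suitable $C_{\rm grid}$. For $\frac34E_\ell\le Q<2^{-10}$, let $s(Q)$ be the largest
$s\le k$ with
\begin{equation}\label{eq:good}
NQE_s\ge C_3\,\lambda(s)^2s.
\end{equation}
We claim that $s(Q)$ exists and that $E_{s(Q)}\ge2^{10}Q$.

Let $r$ be the least index with $E_r\ge2^{10}Q$. Then $r\ge\ell$ and
$E_r\le2^{10}Q+E_1\le2^{11}Q$. Let $s\ge r$ attain the inner minimum in \eqref{eq:M},
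and put $U=s/(E_rE_s)$ and $W=p/(UE_s^2)$. By assumption, $N\ge C_4U\log(1+W)$. If
$W\le1$, this gives $N\ge C_4p/2$, contradicting $N<C_1p$. Hence $W>1$ and $N\ge U$.
It follows that
\[
\Lambda_s\le\log(C_2W)\le(1+\log_2C_2)\log(1+W),\qquad
\frac{NQE_s}{s}\ge\frac{2^{-11}N}{U}\ge2^{-11}C_4\log(1+W).
\]
For large $C_4$, this $s$ satisfies \eqref{eq:good}, and the claim follows.

Write $s=s(Q)$, $E=E_s$, $\lambda=\lambda(s)$ and $Y=NQE$. Since
$E\le sE_1\le\frac43sQ$ and $Y\ge C_3s$, we have $NE^2\le Y^2$. There are two cases.
\begin{itemize}
\item[(i)] $Y\le p^{1/4}$. Then $\Lambda_s\ge L/2$, so $\lambda^2\ge C_2L/2$ and
$Y\ge C_3L$.
\item[(ii)] $Y>p^{1/4}$. Since also $Y\ge C_3$, we get
$Y\ge\sqrt{C_3}\,p^{1/8}\ge c\sqrt{C_3}\,L^2$.
\end{itemize}
In both cases, $NQ\ge Y$ and $NE^2\ge Y$, and $Y/L$ is as large as we wish.

For $g\sim\mathcal N(0,I_p)$, it is likely that
\begin{equation}\label{eq:null}
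\|\T_\lambda(g)\|\le\sqrt N\,E/1000,\qquad|\ip x{\T_\lambda(g)}|\le\sqrt{YE}/320.
\end{equation}
In case (i) this holds because $\T_\lambda(g)=0$ with probability at least
$1-2pe^{-C_2L/4}$. In case (ii), put
\[
\omega_0^2:=\E\T_\lambda(g_1)^2\le2e^{-\lambda^2/2}\le\frac{2NE^2}{C_2p}\le E^2.
\]
By Gaussian concentration, it is likely that
\[
\|\T_\lambda(g)\|\le\sqrt p\,\omega_0+C\sqrt L,\qquad
\Big(\sum_ix_i^2\T_\lambda(g_i)^2\Big)^{1/2}\le\omega_0+C\sqrt{E_1L}\le C\sqrt{EL}.
\]
The first bound gives the first part of \eqref{eq:null}. Given their magnitudes, the
entries of $\T_\lambda(g)$ have independent symmetric signs. By Hoeffding's
inequality, it is then likely that $|\ip x{\T_\lambda(g)}|\le CL\sqrt E$. This gives
the second part.

\paragraph{The run to be analyzed.}
Let $Q_t=\|P_tx\|^2$, with $Q_0=0$. While $Q_t<2^{-10}$, use the threshold
$\lambda_t=\lambda(s(Q_t))$. As $Q_t$ and $s(\cdot)$ are nondecreasing, these
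thresholds are nonincreasing. Thus they begin one of the schedules that the algorithm
tries.

Let $x_t=\unit((I-P_t)x)$ and $\xi^t=(I-\Pi_t)Bx_t$, so that $x_0=x$ and $\xi^0=\xi$.
Put $D_t=\|\xi^t\|^2-n$. We show by induction that each round with $Q_t<2^{-10}$
ends with
\begin{equation}\label{eq:ind}
|D_t-n\theta|\le330\,Q_t\,n\theta,\qquad Q_{t+1}\ge2Q_t.
\end{equation}
Since $Q_1\ge3/(4p)$, such rounds have $t<T_0$. At the first $t$ with
$Q_t\ge2^{-10}$, we then have $\ip{u_t}x^2=Q_t-Q_{t-1}\ge2^{-11}$, as required.

Consider round $t$. The induction hypothesis gives
$n\theta/2\le D_{t-1}\le2n\theta$. Let $R_t$ project onto the span of
$x,u_1,\dots,u_t$. Write
\[
u_t=b\,x_{t-1}+\bar b\,v_t,\qquad\bar b=\sqrt{1-b^2},
\]
where $v_t$ is a unit vector with $R_{t-1}v_t=0$. Then $x_t=\bar bx_{t-1}-bv_t$, and
\[
b^2=\frac{Q_t-Q_{t-1}}{1-Q_{t-1}}\in[Q_t/2,\,Q_t].
\]

Before round $t$, reveal $BR_{t-1}$ and $\Pi_{t-1}B$. Given this information,
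$(I-\Pi_{t-1})B(I-R_{t-1})$ is a standard Gaussian matrix between the two orthogonal
complements. This holds for $t=1$. It persists because each vector multiplied by $B$
or $B'$ is determined by what has been revealed, and orthogonal components of a
Gaussian matrix are independent. Consequently:
\begin{itemize}
\item $h:=(I-\Pi_{t-1})Bv_t$ is conditionally standard Gaussian on a space of
dimension $n-t+1$;
\item given $h$ as well, $(I-R_t)B'w_t$ can be written as $(I-R_t)g$ with
$g\sim\mathcal N(0,I_p)$.
\end{itemize}

\paragraph{Multiplication by $B$.}
Write $\zeta=\xi^{t-1}$. It is likely that $|\|h\|^2-n|$ and $|\ip\zeta h|$ are at
most $\omega:=C\sqrt{nL}$. Since $Nb^2/L$ is large, $\omega\le|b|n\theta/20$. We have
$w_t=\unit(f)$ with $f=b\zeta+\bar bh$, and $n/2\le\|f\|^2\le21n$. Also,
$(I-\Pi_{t-1})Bx_t=\bar b\zeta-bh$. Therefore
\[
\alpha:=\ip{Bx_t}{w_t}=
\frac{b\bar b\,(\|\zeta\|^2-\|h\|^2)+(\bar b^2-b^2)\ip\zeta h}{\|f\|}.
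\]
The absolute value of the numerator lies between $|b|n\theta/3$ and $3|b|n\theta$.
Using $\theta\le9$, we obtain
\begin{equation}\label{eq:alpha}
NQ_t/400\le\alpha^2\le162\,b^2n\theta.
\end{equation}
Next, $\|\xi^t\|^2=\|\bar b\zeta-bh\|^2-\alpha^2$, so
\[
|D_t-D_{t-1}|\le b^2D_{t-1}+b^2\omega+2|b|\omega+\alpha^2\le165\,Q_t\,n\theta.
\]
Since $Q_{t-1}\le Q_t/2$, the first part of \eqref{eq:ind} follows.

\paragraph{Multiplication by $B'$.}
Put $\alpha'=\alpha/\sqrt{1-Q_t}$ and $\gamma=\alpha'^2$. As $R_t-P_t=x_tx_t'$,
\[
z_t=\alpha x_t+(I-R_t)g=\alpha'x+\Delta+g,\qquad\Delta=-\alpha'P_tx-R_tg.
\]
Take $s,E,Y$ as above for $Q=Q_t$. By \eqref{eq:alpha}, $\gamma E\ge Y/400$. Since
$E\ge2^{10}Q_t$ and $R_t$ has rank at most $CL$, it is likely that
\[
\|\Delta\|\le\sqrt{\gamma E}/32+C\sqrt L\le\sqrt{\gamma E}/4.
\]
The other assumptions of Lemma \ref{lem:thr} follow from \eqref{eq:good} and
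\eqref{eq:null}. The vector $\T_{\lambda_t}(z_t)$ lies in the span of
$u_1,\dots,u_{t+1}$, so
\[
Q_{t+1}\ge\min\Big\{\frac E{256},\
\frac{(NQ_t/400)E^2}{1024\cdot10^{-6}NE^2}\Big\}\ge2Q_t.
\]
In particular, $u_{t+1}$ is well defined. This completes the induction.
\end{proof}

\begin{lemma}\label{lem:corr}
Let $(u,\phi)$ be independent of the block, with $\|u\|=1$ and
$\rho:=\ip ux\ge1/64$. Put $\delta=\|xx'-\phi^2uu'\|_F+\sigma$. Suppose that
$\delta\sqrt{K/m}\le c$ and that $C_{\rm pen}$ is a large enough absolute constant.
Then, outside an event of probability $C/m$ and the complements of six likely events,
\[
\|\Corr(u,\phi)-x\|\le C\delta\sqrt{K/m}.
\]
\end{lemma}

\begin{proof}
Write $x=\rho u+\chi v$ with a unit vector $v\perp u$, and put $t_j=a_j'v$. Then
$r_j=r_j^\circ+\eps_j$, where
\[
r_j^\circ=(\rho^2-\phi^2)s_j^2+2\rho\chi s_jt_j+\chi^2t_j^2.
\]
The numbers $|\rho^2-\phi^2|$, $|\rho\chi|$ and $\chi^2$ are at most $\delta$. By
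symmetry,
\[
\E r_j^\circ\psi(s_j)=\kappa_2(\rho^2-\phi^2),\qquad
\E r_j^\circ\sgn(s_j)t_j=\kappa_1\rho\chi.
\]
Apply the Fuk--Nagaev inequality to the sums of these two variables, with deviation
$C\delta\sqrt{m_0L}$. The corresponding noise terms are the Rademacher sum
$\sum_j\eps_j\psi(s_j)$ and the Gaussian variable $\sum_j\eps_j\sgn(s_j)t_j$. It is
likely that each is at most $C\sigma\sqrt{m_0L}$. Together with Chebyshev's inequality
for $\sum_j(r_j^\circ)^2$, this gives
\[
|\hat\varrho-\rho^2|+|\ip bv-\rho\chi|\le C\delta\sqrt{L/m},\qquad
\tau\le C\delta/\sqrt m.
\]
Given all $s_j$ and $t_j$, the component of $b$ orthogonal to $u$ and $v$ is exactly
Gaussian, with variance $\tau^2$ in each direction. Adding two independent Gaussian
coordinates, we may write $b=\rho x+\tau g+\Delta$ with $g\sim\mathcal N(0,I_p)$. It is
likely that $\|\Delta\|\le C\delta\sqrt{L/m}$.

By a union bound, it is also likely that $\|g_I\|^2\le C'\pen(|I|)$ for all
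$I\subset[p]$, with $C'$ absolute. Let $d=\hat b-\rho x$ and
$\hat K=\pen(\|\hat b\|_0)$. The definition of $\hat b$ yields
\begin{align*}
\|d\|^2&\le2\ip{\tau g+\Delta}d+C_{\rm pen}\tau^2(K-\hat K)\\
&\le\tfrac12\|d\|^2+4C'\tau^2(K+\hat K)+4\|\Delta\|^2+C_{\rm pen}\tau^2(K-\hat K).
\end{align*}
For $C_{\rm pen}\ge4C'$ we conclude that $\|d\|\le C\delta\sqrt{K/m}$. Finally,
$\sqrt{\hat\varrho}\ge\rho/2$ and
$|\sqrt{\hat\varrho}-\rho|\le|\hat\varrho-\rho^2|/\rho$. Dividing $\hat b$ by
$\sqrt{\hat\varrho}$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:flow}
There are absolute constants $c_{\rm sp}$, $c_{\rm tr}$ and $\delta_0\le1/20$ such that,
on a likely event, $\|z-x\|\le\delta_0$ implies
\[
\|\tilde z-x\|\le\min\{1/3,\ 2^{-T}+C\sigma\}.
\]
\end{lemma}

\begin{proof}
In this proof $A$ denotes the design of block 4. Choose $\beta$ and $c_{\rm sp}$ as in
Lemma \ref{lem:rip}. The sample size condition gives $k'\ge k$. Choose $c_{\rm tr}$ so
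small that it is likely that at most $\beta m_0/3$ indices have
$|\xi_j|\le3c_{\rm tr}$.

Step 3 always gives $\|\tilde z-x\|\le\delta_0+\phi/4\le1/3$. We may therefore assume
$\sigma_0\le c_{\rm tr}\delta_0/6$, since otherwise $1/3\le C\sigma$.

Let $h=z^t-x$, and suppose that $\|h\|\le2\delta_0$, as is true for $t=0$. Write the
update as $z^{t+1}=\mathcal H_{k'}(z^t-A'\varphi/m_0)$, and put $\eta=Ah$. If
$y_j<c_{\rm tr}^2\phi^2$, then $\varphi_j=0$. Otherwise,
\[
\varphi_j-\eta_j=\xi_j-\sgn(\xi_j+\eta_j)\sqrt{y_j},\qquad
\big|\sqrt{y_j}-|\xi_j|\big|\le2|\eps_j|/c_{\rm tr}.
\]
In both cases,
\[
|\varphi_j-\eta_j|\le2|\eps_j|/c_{\rm tr}+2|\eta_j|\,1\{j\in I\},\qquad
I:=\{j:\ y_j<c_{\rm tr}^2\phi^2\ \text{or}\ |\eta_j|\ge|\xi_j|\}.
\]
Every $j\in I$ has $|\xi_j|\le3c_{\rm tr}$, or $|\eps_j|\ge5c_{\rm tr}^2$, or
$|\eta_j|\ge3c_{\rm tr}$. As $\|\eta\|^2\le2m_0\|h\|^2$, Markov's inequality gives
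$|I|\le\beta m_0$ when $\delta_0$ is small. Lemma \ref{lem:rip} then gives
\[
\|\varphi-\eta\|/\sqrt{m_0}\le2\sigma_0/c_{\rm tr}+\|h\|/50.
\]
For any $w$, $\|\mathcal H_{k'}(w)-x\|$ is at most twice the norm of $w-x$ on the
union of the supports of $\mathcal H_{k'}(w)$ and $x$. Taking the supremum over
$2k'$-sparse unit vectors $v$, we obtain
\[
\|z^{t+1}-x\|\le2\sup_v\ip v{h-A'\varphi/m_0}
\le\frac{\|h\|}8+\frac{3\|\varphi-\eta\|}{\sqrt{m_0}}
\le\frac{\|h\|}2+\frac{6\sigma_0}{c_{\rm tr}}.
\]
Thus all iterates stay within $2\delta_0$ of $x$, and
$\|z^T-x\|\le2^{-T}+12\sigma_0/c_{\rm tr}$. Since $3\delta_0\le\phi/4$, step 3 returns
$\tilde z=z^T$.
\end{proof}

We can now prove the theorem. By Lemmas \ref{lem:select} and \ref{lem:list}, some
$u\in\mathcal U$ has $\ip ux^2\ge2^{-11}$. The list is independent of block 2, and
$\log|\mathcal U|\le C\pen(\ell)\le CK$. By Lemma \ref{lem:select}, $\tilde B$ is
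spiked, with parameters $\tilde n,\tilde\theta$ and strength $\tilde N\ge cm/\nu$.
Decompose each $u$ along $x$ and $x^\perp$, and take a union bound. It is likely that
\[
\big|\,\|\tilde Bu\|^2-\tilde n-\tilde n\tilde\theta\ip ux^2\big|\le C\sqrt{\tilde nK}
\qquad\text{for all }u\in\mathcal U.
\]
Hence $\ip{\hat u}x^2\ge2^{-11}-C(K/\tilde N)^{1/2}\ge2^{-12}$. Replacing $x$ by $-x$
if necessary, we have $\ip{\hat u}x\ge1/64$.

Lemma \ref{lem:corr} with $\phi=0$ gives
$\|z-x\|\le C(1+\sigma)\sqrt{K/m}\le\delta_0$, so Lemma \ref{lem:flow} applies. Its
conclusion gives $\ip{\unit(\tilde z)}x\ge\sqrt{8/9}$ and
$\|xx'-\tilde z\tilde z'\|_F\le3\|\tilde z-x\|\le1$. A second use of Lemma
\ref{lem:corr}, on block 5, yields
\[
\|\hat x-x\|\le C(2^{-T}+\sigma)\sqrt{K/m}\le2^{-T}+C_0\sigma\sqrt{K/m}.
\]
This proves Theorem \ref{thm:upper}. \qed

\section{Proofs of Theorems \ref{thm:test} and \ref{thm:est}}\label{sec:lower}

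Put $q=E_r\le1/2$ and $p'=p-r$. Since $q\ge r/k$, we have $p'\ge p/2$. Each squared
tail entry of $x$ is at most $q/r$. In this section $a_j\in\R^{p'}$ denotes the tail
part of the sensing vector. The head contributes $\sqrt q\,\xi_j$ to the linear
measurement, where $\xi_j\sim\mathcal N(0,1)$ is independent of $a_j$.

\subsection{Testing}

Let $w$ be the normalized random tail, so that $\|w\|_\infty^2\le\beta:=2q/r$. One
response is $y=t^2+\eps$, where $t=\sqrt q\,\xi+\sqrt{1-q}\,\zeta$ and $\zeta=a'w$. Let
$h_i$ be the orthonormal Hermite polynomials, and put
$\mu_i=\E\big(\E[h_i(\zeta)\mid y,\xi]\big)^2$.

We start from the usual expansion for single-index models; compare \cite{DPLB}. The
responses and head columns have the same law under $\P$ and $\Q$, and under $\P$ they
are independent of $w$. Under $\Q$, the Hermite polynomials of the tail columns are
conditionally orthonormal. So $\mathrm{Adv}_D^2$ is the sum, over those of degree at
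most $D$, of the mean squares of their conditional expectations under $\P$. For one
row and a multi-index $\alpha$,
\[
\E[h_\alpha(a)\mid w,\zeta]=\sqrt{|\alpha|!/\alpha!}\ w^\alpha h_{|\alpha|}(\zeta).
\]
Let $R$ be the inner product of two independent copies of $w$. The multinomial theorem
now gives
\begin{equation}\label{eq:adv}
\mathrm{Adv}_D^2=\sum_{d\le D}c_d\,\E R^d,\qquad\text{where}\quad
\sum_dc_dz^d=\Big(\sum_{i\ge0}\mu_iz^i\Big)^m.
\end{equation}

\paragraph{Bound for $c_d$.}
Clearly $\mu_i\le1$. Let $\sigma>0$ and $i\ge1$, and let $F(y,\xi)$ be smooth with
compact support. Gaussian integration by parts, first in $\zeta$ and then in $\eps$,
gives
\begin{equation}\label{eq:ibp}
\E Fh_i(\zeta)=\frac{2\sqrt{1-q}}{\sigma^2\sqrt i}\ \E[F\,\eps\,t\,h_{i-1}(\zeta)].
\end{equation}
Since $\E t^2h_{i-1}(\zeta)^2\le2i$, the Cauchy--Schwarz inequality and the density of
such $F$ in $L^2$ give $\mu_i\le8/\sigma^2$.

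For $i=1$ there is a further gain. The variable
\[
\bar t:=\E[t\mid|t|,\xi]=|t|\tanh\big(|t|\sqrt q\,\xi/(1-q)\big)
\]
has $\E\bar t^2\le Cq$. The pair $(y,\xi)$ is a function of $(|t|,\xi,\eps)$, so
$\mu_1\le\E(\bar t-\sqrt q\,\xi)^2/(1-q)\le Cq$. For the same reason, $t$ can be replaced
by $\bar t$ in \eqref{eq:ibp} when $i=1$, which gives $\mu_1\le Cq/\sigma^2$.

Thus $\mu_1\le Cq/\nu$ and $\mu_i\le C/\nu$ for all $i\ge2$ and $\sigma\ge0$. With
$N=m/\nu$, we get $c_d\le z^{-d}\exp\{CN(qz+z^2)\}$ for $0<z\le1/2$. The choice
$z=\min\{d/(Nq),\sqrt{d/N},1/2\}$ yields
\begin{equation}\label{eq:cd}
d!\,c_d\le\big(C\max\{Nq,\sqrt{Nd},\,d\}\big)^d.
\end{equation}

\paragraph{Bound for $\E R^d$.}
Fix one value of $w$ and $\tau>0$, and let $\gamma_{il}=\cosh(\tau w_iw_l)-1\ge0$.
Averaging over signs gives $\E e^{\tau R}=\E_\pi\prod_i(1+\gamma_{i\pi(i)})$, with $\pi$
a uniform permutation. Expand the product and use $p'(p'-1)\cdots(p'-j+1)\ge(p'/e)^j$.
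This gives
\[
\E e^{\tau R}\le\exp\Big(\frac e{p'}\sum_{i,l}\gamma_{il}\Big)
\le\exp\big(C\tau^2e^{\tau\beta}/p\big).
\]
Take $\tau=\delta(\log p)/\beta=\delta r(\log p)/(2q)$. Since $1/\beta\le k$, we have
$\tau^2e^{\tau\beta}/p\le(\delta\log p)^2p^{-\delta}\le Cp^{-\delta/2}$. The variable
$R$ is symmetric, so its odd moments vanish, and
$\E R^d\le Cp^{-\delta/2}\,d!\,\tau^{-d}$ for even $d\ge2$.

Under the assumptions of the theorem, the maximum in \eqref{eq:cd} is at most $2c\tau$
for all $d\le D$. For small $c$, the $d$th term of \eqref{eq:adv} is therefore at most
$Cp^{-\delta/2}2^{-d}$ when $d\ge1$. This proves Theorem \ref{thm:test}. \qed

\subsection{Estimation}

Now let $w$ be the tail of $X$. Its entries are i.i.d.\ and symmetric, with
$w_l^2\le\beta:=q/r$ and $\E w_l^2=(1-q)/p'$. Their cumulants $\kappa_b$ vanish for odd
$b$. For even $b$,
\[
|\kappa_b|\le b^b\,\E|w_1|^b\le b^b\beta^{b/2-1}/p'.
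\]
Put $N=m/\sigma^2$ and $\vartheta=\max\{q\beta,1/p'\}\le1$. By assumption, both
$N\vartheta$ and $\sigma^{-2}$ are at most a number $\eta$, which we may take to be any
fixed negative power of $2D$.

Let $Z_j=(\sqrt q\,\xi_j+a_j'w)^2$. Apply Lemma \ref{lem:sw} conditionally on $A$, and
then average over $A$. This gives $\E(\tilde x_l-X_l)^2\ge(1-q)/p'-\Sigma$ for every tail
coordinate $l$, where
\[
\Sigma=\sum_{d=1}^D\frac1{d!\,\sigma^{2d}}\sum_{j\in[m]^d}
\E_A\,\kappa(w_1,Z_{j_1},\dots,Z_{j_d})^2
\]
and the joint cumulants are taken over $w$. We will show that $\Sigma\le CqN/p'^2$. The
total risk is then at least $1/2-C\eta\ge1/3$.

\paragraph{Expansion in graphs.}
Constants do not affect joint cumulants. So each $Z_{j_i}$ may be replaced by the sum of
a \emph{leg} $2\sqrt q\,\xi_{j_i}(a_{j_i}'w)$ and an \emph{edge} $(a_{j_i}'w)^2$. Consider
a term with $g$ legs and $f=d-g$ edges. Counting $w_1$, it has $2f+g+1$ linear factors
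in $w$.

By the Leonov--Shiryaev formula, its cumulant is a sum over partitions of these factors
into blocks. Regard the blocks as the vertices of a multigraph $\Gamma$, with the given
edges and legs, rooted at the block of $w_1$. Only connected $\Gamma$ occur, and only
blocks of even size contribute. If $\Gamma$ has $V$ vertices, then $f\ge V-1$ and $g$ is
odd. The contribution of $\Gamma$ is $c_\Gamma F_\Gamma(j)$, where
\begin{gather*}
|c_\Gamma|\le(Cd)^{Cd}q^{g/2}\beta^{f+(g+1)/2-V}p'^{-V},\\
F_\Gamma(j)=\sum_l\ \prod_{\text{legs }i\text{ at }v}\xi_{j_i}a_{j_i,l(v)}
\prod_{\text{edges }i=\{v,v'\}}a_{j_i,l(v)}a_{j_i,l(v')}.
\end{gather*}
The sum runs over labelings $l$ of the vertices by $[p']$ that give the root the label
$1$. There are at most $(Cd)^{Cd}$ terms $\Gamma$, so it suffices to bound each one
separately.

\paragraph{Counting.}
Expand $\sum_j\E F_\Gamma(j)^2$ as a sum over triples $(j,l,l')$. Each summand is at most
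$(Cd)^{Cd}$, and it vanishes if some entry of $A$ occurs an odd number of times. Let $J$
be the number of distinct values among $j_1,\dots,j_d$. Let $U$ be the number of labels
used by $l$ but not by $l'$; call these labels \emph{private}. Clearly $U\le V-1$. We
claim that a nonzero summand has
\begin{equation}\label{eq:private}
U\le d-J.
\end{equation}

Merge the vertices of $\Gamma$ that have equal $l$-labels, and take a spanning tree
rooted at the label $1$. Assign to each private label the edge to its parent. Fix a
sample index $j_0$, and suppose that every $i$ with $j_i=j_0$ is an assigned edge. Among
the labels assigned to these edges, let $l_0$ be one of greatest depth. Then
$a_{j_0,l_0}$ occurs in the edge from $l_0$ to its parent. It occurs in no other factor
of the first copy, by the choice of $l_0$. It does not occur in the second copy, since
$l_0$ is private. So the summand vanishes. Hence each of the $J$ sample indices has an
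unassigned leg or edge, which proves \eqref{eq:private}.

There are at most $(Cd)^{Cd}$ patterns of equalities among the entries of $(j,l,l')$. A
pattern with given $J$ and $U$ has at most $m^Jp'^{\,V-1+U}$ realizations. Apart from a
factor $(Cd)^{Cd}$, its contribution to $\Sigma$ is thus at most
\[
\frac{m^J}{\sigma^{2d}}\,q^g\beta^{2f+g+1-2V}p'^{-V-1+U}
=\frac q{p'^2}\,\frac{N^J}{\sigma^{2(d-J)}}\,
(q\beta)^{g-1}(\beta^2)^{f-V+1}\Big(\frac1{p'}\Big)^{V-1-U}.
\]
The last three exponents are nonnegative, and their sum is $d-1-U\ge J-1$. Each of the
three bases is at most $\vartheta$, because $\beta\le q$. The expression is therefore at
most
\[
\frac{qN}{p'^2}\,\sigma^{-2(d-J)}(N\vartheta)^{J-1}\le\frac{qN}{p'^2}\,\eta^{d-1}.
\]
Finally, $\sum_{d\le D}(Cd)^{Cd}\eta^{d-1}\le C$ when $\eta$ is a sufficiently negative
power of $2D$. This proves Theorem \ref{thm:est}. \qed

\appendix
\section{Preliminaries and supporting lemmas}

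We use the inequalities of Hoeffding and Bernstein in their standard forms \cite{Ver},
and the following facts.

\begin{lemma}\label{lem:gauss}
Let $u>0$.
\begin{itemize}
\item[(a)] If $F$ is $1$-Lipschitz and $g$ is standard Gaussian, then
$\P(F(g)>\E F(g)+u)\le e^{-u^2/2}$.
\item[(b)] The singular values of an $n\times s$ standard Gaussian matrix are at most
$\sqrt n+\sqrt s+u$ and, if $s\le n$, at least $\sqrt n-\sqrt s-u$, with probability at
least $1-2e^{-u^2/2}$.
\item[(c)] For independent centered $X_j$, the Fuk--Nagaev inequality \cite{Nag} gives
\[
\P\Big(\Big|\sum_jX_j\Big|\ge u\Big)\le Cu^{-4}\sum_j\E X_j^4
+2\exp\Big(-cu^2\Big/\sum_j\E X_j^2\Big).
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:rip}
There are absolute constants $\beta,c_{\rm sp}>0$ with the following property. Let $A$ be
an $n\times p$ standard Gaussian matrix, and let $\pen(k')\le c_{\rm sp}n$. With
probability at least $1-Ce^{-cn}$, all $2k'$-sparse unit vectors $v,h$ and all sets $I$
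with $|I|\le\beta n$ satisfy
\[
|\ip{Av}{Ah}/n-\ip vh|\le1/16,\qquad\|(Ah)_I\|\le\sqrt n/100.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:gauss}(b) with $u=\sqrt n/200$. For the first bound, apply it to the
submatrices with $\min\{4k',p\}$ columns. For the second, apply it to those with
$\lfloor\beta n\rfloor$ rows and $\min\{2k',p\}$ columns. In total there are at most
$2\exp\{4c_{\rm sp}n+\beta n\log(e/\beta)\}$ submatrices, so a union bound suffices when
$\beta$ and $c_{\rm sp}$ are small.
\end{proof}

\begin{lemma}[Schramm and Wein {\cite[Theorem 2.2]{SW}}]\label{lem:sw}
Let $y=Z+\sigma g\in\R^m$, where $g$ is standard Gaussian and independent of the bounded
pair $(W,Z)\in\R\times\R^m$. Every polynomial $f$ of degree at most $D$ satisfies
\[
\E(f(y)-W)^2\ge\E W^2-\sum_{d=0}^D\frac1{d!\,\sigma^{2d}}\sum_{j\in[m]^d}
\kappa(W,Z_{j_1},\dots,Z_{j_d})^2,
\]
where $\kappa$ denotes the joint cumulant.
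\end{lemma}

In \cite{SW} the target is a function of $Z$. Replacing $W$ by $\E[W\mid Z]$ changes
neither $\E f(y)W$ nor the cumulants, which gives the form above.

\end{document}
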